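\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\rp}{\sqrt{p}\,}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}

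\title{\bf Logarithmic twisted modules for Feigin--Tipunin vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the irreducible ordinary $g$-twisted modules for the simply-laced Feigin--Tipunin algebra $W(p)_Q$, $p\ge\max(2,h-1)$, for every automorphism $g$ in standard Levi form. Such an automorphism need not be semisimple or of finite order. In type $A_{n-1}$ this solves the classification problem for all $g\in PGL_n(\C)$. If $g$ has Jordan blocks of sizes $n_1,\dots,n_k$, there are exactly $\frac np\prod_j\binom{p+n_j-1}{n_j}$ irreducible twisted modules.
\end{abstract}

\section{Introduction}

Twisted modules are the sectors from which an orbifold conformal field theory is built. When a Lie group acts on a vertex operator algebra, there is a family of such sectors over the group. The twisted vertex operators for a non-semisimple element contain logarithms. These modules were defined by Huang \cite{H} and studied by Bakalov \cite{B}, and their Zhu algebras were constructed by Huang and Yang \cite{HY}. They are understood for free field algebras \cite{BS} and for affine vertex operator algebras \cite{Y}.

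The Feigin--Tipunin algebras $W(p)_Q$ \cite{FT} are basic examples in logarithmic conformal field theory. Here $Q$ is the root lattice of a simply-laced simple Lie algebra, and type $A_1$ gives the triplet algebra \cite{AM}. Sugimoto proved that the adjoint group $G$ acts on $W(p)_Q$. He also determined its decomposition under $G$ when $p\ge h-1$, where $h$ is the Coxeter number \cite{S1,S2}. Feigin and Lentner \cite{FL} conjectured that the twisted sectors correspond to the fibres of the quantum group with big centre of De Concini and Kac \cite{DK}; see also \cite{CDGG}. They proved this for $p=1$, and for type $A_1$ with $p=2$. As far as we know, the irreducible modules twisted by a non-semisimple element have not been classified in any other case, even for the triplet algebra.

In this paper we classify them when $g$ is in \emph{standard Levi form}. This means that $g$ is the product of a central element and a regular unipotent element of a Levi subgroup. Let $W_J$ be the Weyl group of the Levi subgroup and $P$ the weight lattice. For $p\ge\max(2,h-1)$ we construct all irreducible ordinary $g$-twisted modules and show that they are parametrized by the $W_J$-orbits on $P/pQ$ (Theorem \ref{main}). Semisimple elements are the case $J=\emptyset$, but our subject is the logarithmic case. In type $A$ the Jordan normal form is a standard Levi form, so every element of $G$ is covered. The answer is the one suggested by the conjecture of Feigin and Lentner, and it parallels the theorem of Friedlander and Parshall on modular Lie algebras \cite{FP}. We do not prove an equivalence of categories. The remaining classes in types $D$ and $E$, and the range $p<h-1$, are not treated.

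The idea comes from \cite{Y}. There a twist by an inner automorphism is shown not to change Zhu's algebra, and the twisted modules are found by computing the image of one explicit vector in it. The algebra $W(p)_Q$ has no inner automorphisms. However, it lies in a lattice vertex operator algebra in which a whole Borel subgroup of $G$ becomes inner. So all the twisted lattice modules live on spaces that do not depend on the unipotent part of $g$. We compute the action of the extremal vectors of $W(p)_Q$ on their top levels, and we show that every irreducible twisted module is detected there.

Other ingredients are also borrowed. Twisting by pseudo-derivations is due to Li \cite{L}. Constant term identities were used for the triplet algebra by Adamovi\'c and Milas. Deforming the highest weight and checking in codimension one is a method of Andersen, Jantzen and Soergel \cite{AJS}.

Section 2 fixes conventions on twisted modules. Section 3 recalls $W(p)_Q$ and computes the action of the extremal vectors. Section 4 shows that twisted matrix coefficients are limits of lattice ones. We construct the irreducible modules in Section 5 and classify them in Section 6.

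\section{Logarithmic twisted modules}

Let $g$ be an automorphism of a vertex operator algebra $V$. A \emph{$g$-twisted $V$-module} \cite{H,B,HY} is a space $X$ with a map $Y:V\otimes X\to X\{z\}[\log z]$ satisfying the identity property, the duality property and
\[
Y(gu,e^{2\pi i}z)=Y(u,z).
\]
We do not fix an action of $g$ on $X$. We call $X$ \emph{ordinary} if it is the direct sum of the generalized eigenspaces $X_\Delta$ of $L(0)$ and $\bigoplus_{\re\Delta\le C}X_\Delta$ is finite dimensional for every $C$. All twisted modules below are ordinary.

Let $X'$ be the graded dual and $\pr_\Delta$ the projection onto $X_\Delta$. The symbol $Y(u,1)$ means that $z=1$ and $\log z=0$. The maps $\pr_{\Delta'}Y(u,1)\pr_\Delta$ are the \emph{modes} of $u$. We use three consequences of the axioms; see \cite{B,HY}.

\begin{itemize}
\item[(M1)] Let $V$ be $\N$-graded, let $u_1,\dots,u_k$ be homogeneous, and let $w\in X$, $w'\in X'$. Put $D=\prod_{i<j}(z_i-z_j)^{\wt u_i+\wt u_j}$. Then
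\[
D\,\langle w',Y(u_k,z_k)\cdots Y(u_1,z_1)w\rangle
\]
is a finite sum of monomials in complex powers of the $z_j$ and in the $\log z_j$. Its Taylor series at $(1,\dots,1)$ is $D\,\psi(Y(u_k,z_k-1)\cdots Y(u_1,z_1-1)\one)$, where $\psi(u)=\langle w',Y(u,1)w\rangle$.

\item[(M2)] By weak associativity, a composite of modes is a mode of a single vector. So the density theorem applies. If $X$ and $\tilde X$ are irreducible and not isomorphic, any pair of endomorphisms of $X_\Delta$ and $\tilde X_\Delta$ is given by the mode of one vector.

\item[(M3)] Let $g=e^{2\pi i\mathcal N}$ be unipotent and let $\re\Delta$ be minimal. Then the modes on $X_\Delta$ give an action of the twisted Zhu algebra $A_g(V)$, whose product is
\[
u*_gv=\res_z z^{-1}Y((1+z)^{\wt u+\mathcal N}u,z)v .
\]
\end{itemize}

\section{Vertex operator algebras associated to rescaled root lattices}

Let $\g$ be simply-laced and simple, with Cartan subalgebra $\h\cong\h^*$, roots $\Phi$ of square length $2$, simple roots $\alpha_i$ $(i\in I)$, Weyl vector $\rho$ and Weyl group $W$. Let $G\supset T$ be the adjoint group and its torus. Let $E_\la$ be the irreducible $\g$-module of highest weight $\la\in P_+$, and write $E_\la^*=E_{\la^*}$. Fix an integer $p\ge\max(2,h-1)$ and put
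\[
\Lambda=\rp Q,\qquad \beta_i=\rp\alpha_i,\qquad \varrho=(\rp-1/\rp)\rho .
\]
For $x\in\h$ and $\sigma\in W$ put
\[
\bar x=x-\varrho,\qquad \sigma\circ x=\sigma\bar x+\varrho,\qquad \Delta(x)=\tfrac12(\bar x,\bar x)-\tfrac12(\varrho,\varrho).
\]

Let $\pi_x$ be the Fock module generated by $e^x$. Its vectors have \emph{charge} $x$. We give the lattice algebra $V_\Lambda$ the conformal vector for which $e^x$ has weight $\Delta(x)$. The space $V_{\Lambda+x}=\bigoplus_{\gamma\in\Lambda}\pi_{x+\gamma}$ is a twisted $V_\Lambda$-module for $t_x=\exp(-2\pi i\,x(0))$. For $u\in V_\Lambda$ and $\gamma\in\Lambda$, let
\[
Z_\gamma(u)(x)=\text{the coefficient of $e^{x+\gamma}$ in $Y(u,1)e^x$}.
\]
On $\pi_\gamma$ this is the substitution $b(-m)\mapsto(-1)^{m-1}(b,x)$ for $b\in\h$, so it is a polynomial in $x$. Signs coming from the cocycle of $\Lambda$ depend only on charges, and we suppress them.

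From now on $V=W(p)_Q$ is the intersection of the kernels in $V_\Lambda$ of the operators $\res_zY(e^{-\alpha_i/\rp},z)$. We use the following known results.

\begin{itemize}
\item[(V1)] \cite[Main Theorem]{S1} The operators $b(0)$, $b\in\h$, and $f_i=(e^{\beta_i})_{(0)}$ generate an action of the negative Borel subgroup on $V_\Lambda$. On $V$ it extends to an action of $G$ by automorphisms. A vector of charge $\gamma$ has weight $-\gamma/\rp$, and
\[
V=\bigoplus_{\la\in Q\cap P_+}E_\la\otimes M_\la,\qquad e^{-\rp\la}\in M_\la\subset\pi_{-\rp\la}.
\]
In particular $V$ is $\N$-graded and $V_0=\C\one$.

\item[(V2)] \cite{S1,S2}, \cite[Theorem 1.2]{LS} The algebra $U=M_0=V^G$ is the principal $W$-algebra at shifted level $1/p$, and $M_\la$ is the Drinfeld--Sokolov reduction of the Weyl module of highest weight $\la$. By \cite[Section 7]{A2}, the span of the $a_{(-1)}m$, with $a\in U$ of positive weight and $m\in M_\la$, therefore has codimension $\dim E_\la$ in $M_\la$.

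\item[(V3)] \cite{A1} The map $Z_0$ identifies Zhu's algebra $A(U)$ with the polynomials on $\h$ invariant under the action $\circ$. For very general $x$ the $U$-module $\pi_x$ is irreducible.

\item[(V4)] \cite{AM,S1} Let $u\in V$ have charge $\gamma$ and be killed by the $i$-th raising operator of $\g$. Then $u$ is obtained from $e^\gamma$ by applying modes of the rank one Virasoro vector attached to $\alpha_i$ and of the Heisenberg fields orthogonal to $\alpha_i$. These modes commute with $f_i$.
\end{itemize}

\begin{lemma}\label{morris}
Let $n,r\in\N$ and let $\gamma\in\h$ satisfy $(\gamma,\beta_i)=p-1-np-r$. The substitution above sends $f_i^ne^\gamma$ to a nonzero multiple of $\prod_{j=0}^{n-1}\binom{(x,\beta_i)+jp}{r}$. In particular $f_i^ne^\gamma\ne0$.
\end{lemma}
\pf Up to sign, the result of the substitution is the constant term of
\[
\prod_{j\ne k}(1-z_j/z_k)^p\prod_{j=1}^nz_j^{-r}(1+z_j)^{(x,\beta_i)} .
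\]
By the Morris identity \cite{M}, this is $\prod_{j=0}^{n-1}\binom{(x,\beta_i)+jp}{r}\frac{r!\,((j+1)p)!}{(r+jp)!\,p!}$ up to sign. \epf

For $\gamma\in\Lambda$, let $\la$ be the dominant conjugate of $-\gamma/\rp$. Let $u_\gamma$ be a nonzero vector of charge $\gamma$ in $E_\la\otimes e^{-\rp\la}$. It is unique up to a scalar, and we take $u_{-\rp\la}=e^{-\rp\la}$.

\begin{lemma}\label{extremal}
Up to a nonzero constant,
\begin{equation}\label{prod}
Z_\gamma(u_\gamma)(x)=\prod_{\alpha\in\Phi_+}\ \prod_{\substack{0<k<(\gamma,\rp\alpha)\\ p\nmid k}}\big((\bar x,\rp\alpha)+k\big).
\end{equation}
\end{lemma}
\pf If $-\gamma$ is dominant, both sides are $1$. Otherwise $(\gamma,\beta_i)=np>0$ for some $i$. Put $\gamma'=s_i\gamma$. Then $u_\gamma$ is a multiple of $f_i^nu_{\gamma'}$, and (V4) applies to $u_{\gamma'}$.

The pairs $(e^x,e^{x+\gamma})$ and $(e^{s_i\circ x},e^{s_i\circ x+\gamma'})$ have the same highest weights for the Virasoro and Heisenberg algebras in (V4). So do $f_i^ne^{\gamma'}$ and $e^{\gamma'}$. These weights determine the three-point coefficient of a descendant from that of the highest weight vector. Hence
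\[
Z_\gamma(f_i^nu_{\gamma'})(x)=Z_\gamma(f_i^ne^{\gamma'})(x)\;Z_{\gamma'}(u_{\gamma'})(s_i\circ x).
\]
By Lemma \ref{morris} with $r=p-1$, the first factor on the right is the contribution of $\alpha_i$ to (\ref{prod}). The lemma follows by induction on the number of $\alpha\in\Phi_+$ with $(\gamma,\alpha)>0$. \epf

We identify $E_\la$ with $E_\la\otimes e^{-\rp\la}\subset V$, and $E_\la^*$ with $E_{\la^*}\subset V$. By $G$-invariance, for $v'\in E_\la$ and $v\in E_\la^*$,
\begin{equation}\label{two}
Y(v',z)v=c_\la\langle v',v\rangle z^{-2\Delta(-\rp\la)}\one+\text{higher powers of $z$}.
\end{equation}
Here $c_\la\ne0$, because every factor of (\ref{prod}) is negative when $\gamma=-x=\rp\la^*$.

\begin{lemma}\label{pole}
Let $k=np+r>0$ with $0\le r<p$. There is $v\in V$ of charge $-n\beta_i$ such that $Z_0(f_i^nv)$ does not vanish identically on the hyperplane $(\bar x,\beta_i)=-k$.
\end{lemma}
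\pf Take $x$ on the hyperplane with $(\bar x,\rp\alpha)\notin\Z$ for the other positive roots $\alpha$. The operator $f_i$ acts on $V_{\Lambda+x}$, and $w=f_i^ne^x\neq0$ by Lemma \ref{morris}. Since $\Delta(x-\beta_i)>\Delta(x)$, the image of $f_i$ has no component along $e^x$. So $Z_0(f_i^nv)(x)$ is, up to sign, the coefficient of $e^x$ in $Y(v,1)w$. By (M2) it suffices to send $w$ to $e^x$ by a composite of modes of $V$.

Let $\la_1,\dots,\la_N\in Q\cap P_+$ have sum $\la$. Consider the coefficient of $e^{x+n\beta_i-\rp\la}$ in $\prod_jY(e^{-\rp\la_j},z_j)w$. Up to a nonzero factor, it is the polynomial $w$ evaluated at $b(-m)=\rp\sum_j(b,\la_j)z_j^{-m}$. By Zariski density it is nonzero for suitable $N$ and $\la_j$. Finally, by (\ref{prod}), a mode of $u_{\rp\la-n\beta_i}$ sends $e^{x+n\beta_i-\rp\la}$ to a nonzero multiple of $e^x$. \epf

\section{Zhu's bimodules and general automorphisms}

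In this section $g\in G$ is arbitrary. A vector $w$ in a $g$-twisted $V$-module $X$ is \emph{singular of weight $x$} if it is nonzero, the lowering modes of $U$ kill it, and the zero mode of each $a\in U$ acts on it by $Z_0(a)(x)$. A covector $w'\in X'$ is \emph{cosingular of weight $x'$} if it kills the images of the raising modes of $U$ and lies in the generalized eigenspace of the zero modes for $x'$. Weights are determined up to the action $\circ$.

Put $\OO=\C[[s]]$ and $K=\C((s))$. A \emph{generic curve} through $x$ is $x(s)=x+\ep(s)$, where $\ep(s)\in s\h[[s]]$ has coordinates algebraically independent over $\C$. Given such a curve, let $B_\la$ be the quotient of $M_\la\otimes\OO$ by the span of the elements
\[
\res_zz^{-2}(1+z)^{\wt a}Y(a,z)m,\qquad \res_zz^{-1}(1+z)^{\wt a-1}Y(a,z)m-Z_0(a)(x(s))\,m ,
\]
for $a\in U$ and $m\in M_\la$. This is the bimodule $A(M_\la)$ of \cite{FZ} with its right action specialized to $x(s)$. The left action of $A(U)$ remains.

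\begin{lemma}\label{free}
The $\OO$-module $B_\la$ is free of rank $\dim E_\la$. Let $v$ run over a weight basis of $E_\la$, and let $\gamma$ be the charge of $v$. The functionals $m\mapsto Z_\gamma(v\otimes m)(x(s))$ form a basis of $\Hom_\OO(B_\la,K)$. The left action of $a\in U$ multiplies such a functional by $Z_0(a)(x(s)+\gamma)$.
\end{lemma}
\pf The second relation rewrites $a_{(-1)}m$ in terms of vectors of lower weight. By (V2), $B_\la$ is thus generated by $\dim E_\la$ vectors $m_j$, which do not depend on the curve. The functionals come from intertwining operators, so they factor through $B_\la$ and transform as stated.

It remains to show that the polynomial $\det(Z_\gamma(v\otimes m_j))$ is nonzero. Suppose there is a linear relation at a very general point $x$. The left action separates the charges, so $Z_\gamma(v\otimes M_\la)(x)=0$ for some $v\ne0$ of charge $\gamma$. As $\pi_x$ and $\pi_{x+\gamma}$ are irreducible, $Y(v\otimes m,z)$ then vanishes on $\pi_x$. This is false in a lattice module. \epf

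A \emph{word} is an expression $\Pi=Y(u_k,1)\pr_{\Delta_{k-1}}\cdots\pr_{\Delta_1}Y(u_1,1)$ with $u_j\in V$. For $q\in G$ and $\gamma\in\Lambda$, let $\Pi_\gamma(q)\in\OO$ be the coefficient of $e^{x(s)+\gamma}$ in $\Pi e^{x(s)}$, computed in $V_{\Lambda+x(s)}$ with each $u_j$ replaced by $q^{-1}u_j$. Here the projections refer to the weights at $s=0$.

\begin{prop}\label{limit}
Let $w\in X$ be singular of weight $x$, and let $w'$ be cosingular of weight $x'$. Fix a generic curve through $x$, finitely many words $\Pi$, and finitely many $\varphi\in\C[G]$. There are finitely many $c_j\in K$, $q_j\in G$ and $\gamma_j\in\Lambda$, with $x+\gamma_j\in W\circ x'$, such that for all the given $\Pi$ and $\varphi$,
\[
\sum_jc_j\,\varphi(q_jt_{x(s)}q_j^{-1})\,\Pi_{\gamma_j}(q_j)\ \in\ \varphi(g)\langle w',\Pi w\rangle+s\OO .
\]
\end{prop}
\pf Put $\psi(u)=\langle w',Y(u,1)w\rangle$. For $v\in E_\la$, the map $m\mapsto Y(v\otimes m,z)$ is a logarithmic intertwining operator for $U$. So $\psi(v\otimes\cdot)$ factors through $B_\la/sB_\la$. Under the left action, $B_\la$ splits into summands indexed by the orbits $W\circ(x+\gamma)$. Our functional vanishes on all of them except that of $x'$. Lift it to an $\OO$-linear functional on this summand.

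Doing this for a basis of each $E_\la$ gives a map $\Psi:V\to\OO$ congruent to $\psi$ modulo $s$. By Lemma \ref{free} and Burnside's theorem, on any finite set of isotypic components we can write
\[
\Psi(u)=\sum_jc_jZ_{\gamma_j}(q_j^{-1}u)(x(s)),\qquad x+\gamma_j\in W\circ x'.
\]
We choose the set to contain all products of the finitely many vectors used below.

For given $u_1,\dots,u_k$, let $F$ be the function in (M1). Let $F_j$ be the same function for the $j$-th lattice matrix coefficient. Expand $\sum_jc_jF_j$ in powers of $s$. Each coefficient is a finite sum of monomials in powers and logarithms of the variables, so it is determined by its Taylor series at $(1,\dots,1)$. The Taylor coefficients of $\sum_jc_jF_j$ are values of $\Psi$. Hence
\begin{equation}\label{conv}
\textstyle\sum_jc_jF_j=F+O(s).
\end{equation}
Now divide by $D$, expand in $|z_k|>\dots>|z_1|$, and take the coefficient of a monomial free of logarithms. This proves the assertion for $\varphi=1$.

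In general we may assume that $\varphi(q)=\langle v',q^{-1}v\rangle$, with $v'\in E_\la$ and $v\in E_\la^*$. Insert two more operators $Y(v',z')$ and $Y(v,z)$ in (\ref{conv}). Replace $z$ by $e^{2\pi i}z$, and then put $z'=z$. Both operations commute with expansion in $s$. The first replaces $v$ by $g^{-1}v$ in $F$, and by $q_jt_{x(s)}^{-1}q_j^{-1}v$ in $F_j$. By (\ref{two}), the second removes the two operators and leaves $c_\la$ times their pairing. After cancelling a common factor we get
\[
\textstyle\sum_jc_j\varphi(q_jt_{x(s)}q_j^{-1})F_j=\varphi(g)F+O(s),
\]
and we conclude as before. \epf

In particular, if $X$ is irreducible, all its singular vectors have weights in a single set $W\circ(x+\Lambda)$. Indeed, each of them has a nonzero matrix coefficient with one fixed cosingular covector.

\begin{lemma}\label{sym}
Let $n_\sigma\in G$ represent $\sigma\in W$, and let $\gamma\in\Lambda$. There is a nonzero rational function $c$ on $\h$ such that
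\[
Z_{\sigma\gamma}(n_\sigma u)(\sigma\circ x)=c(x)Z_\gamma(u)(x)\qquad\text{for all }u\in V.
\]
If $\gamma=0$, then $c=1$.
\end{lemma}
\pf Let $x$ be very general, and write $\psi(u)$ for the left side. It is a matrix coefficient of a $t_x$-twisted module, between a singular vector of weight $x$ and a cosingular covector of weight $x+\gamma$. So only $\gamma_j=\gamma$ occurs in Proposition \ref{limit}. Put
\[
u'=Z_\gamma(u_\gamma)(x(s))\,u-Z_\gamma(u)(x(s))\,u_\gamma .
\]
The functions $q\mapsto Z_\gamma(q^{-1}v)(x(s))$, $v\in V$, are sections of a line bundle on $G/T$ over $\OO$. They generate it, since $Z_\gamma(u_\gamma)(x)\ne0$. The map $qT\mapsto qt_{x(s)}q^{-1}$ is a closed embedding into $G$ over $\OO$.

The section given by $u'$ vanishes at $q=1$. It is therefore a combination of these sections whose coefficients are functions on $G$ vanishing at $t_{x(s)}$. Proposition \ref{limit} gives $\psi(u'|_{s=0})=0$. This is the assertion, with $c(x)=\psi(u_\gamma)/Z_\gamma(u_\gamma)(x)$. Lemma \ref{extremal} shows that $c\neq0$, and $u_0=\one$ gives the last statement. \epf

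\begin{lemma}\label{lower}
Let $\la\in Q\cap P_+$. Suppose that $\re(\bar x,\alpha)\le0$ for all roots $\alpha$ with $(\la,\alpha)>0$.
\begin{itemize}
\item[(1)] The number $C_\la(x)=Z_{\rp\la}(u_{\rp\la})(x-\rp\la)$ is nonzero. For every weight $\mu\ne\la$ of $E_\la$,
\[
\re\Delta(x-\rp\la+\rp\mu)>\re\Delta(x),\qquad \re\Delta(x-\rp\mu)\le\re\Delta(x-\rp\la).
\]
\item[(2)] Let $v_j'\in E_\la$ and $v_j\in E_\la^*$ be dual bases, with $\langle u_{-\rp\la},u_{\rp\la}\rangle=1$. Put
\[
\Omega=\sum_j\pr_{\Delta(x-\rp\la)}Y(v_j',1)\pr_{\Delta(x)}Y(v_j,1).
\]
If $w$ is singular of weight $x-\rp\la$, $w'$ is cosingular and $u\in V$, then
\[
\langle w',Y(u,1)\Omega w\rangle=C_\la(x)\langle w',Y(u,1)w\rangle .
\]
\end{itemize}
\end{lemma}
\pf (1) Each factor of (\ref{prod}) has negative real part. After conjugating by the stabilizer of $\la$ we may assume that $\re\bar x$ is antidominant. The inequalities then follow from $\re(\bar x,\la-\mu)\le0$ and $|\mu|\le|\la|$.

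(2) The operator $\Omega$ is unchanged when $q^{-1}$ is applied to all $v_j$ and $v_j'$. By (1), only the term $v_j=u_{\rp\la}$ acts nontrivially on $e^{x(s)-\rp\la}$, and it acts by $C_\la(x(s))$. Now apply Proposition \ref{limit}. \epf

\section{Twisted modules for $V_\Lambda$}

Fix $J\subset I$. Let $G_J$ be the corresponding Levi subgroup, with Lie algebra $\g_J$, roots $\Phi_J$, root lattice $Q_J$ and Weyl group $W_J$. Put $\Lambda_J=\rp Q_J$. The centre $S$ of $G_J$ is a torus with character group $Q/Q_J$, and it gives a grading $V=\bigoplus_\nu V^\nu$. We call $\nu$ the \emph{degree}. For the rest of the paper,
\begin{equation}\label{levi}
g=t\exp(-2\pi if),\qquad t\in S,\qquad f=\sum_{i\in J}f_i .
\end{equation}

For $\ep\in\h$, the element $\ep+f$ is regular in $\g_J$. If no root of $\Phi_J$ vanishes on $\ep$, there is a unique $\kappa=\kappa(\ep)$ in the lower unipotent subgroup of $G_J$ with $\Ad(\kappa)\ep=\ep+f$. Fix a positive root $\alpha\in\Phi_J$, and let $f_\alpha$ be a root vector for $-\alpha$. Removing the other root components of $\ep+f$ in order of height gives
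\begin{equation}\label{wall}
\kappa=\kappa_1\exp\big(c\,f_\alpha/(\alpha,\ep)\big),
\end{equation}
where $\kappa_1$ and $c$ are regular at a general point of the hyperplane $(\alpha,\ep)=0$. Since $\ep+f$ is regular, $c$ is nonzero there.

\begin{prop}\label{family}
Let $t_x=t$. For every $\ep\in\h$ the space $V_{\Lambda+x}$ carries a $V_\Lambda$-module structure $(\V_x(\ep),Y_\ep)$, twisted by $t\exp(-2\pi i(\ep+f))$, with the following properties.
\begin{itemize}
\item[(1)] The entries of $Y_\ep(u,1)$ are polynomial in $\ep$. If $u$ has charge $\gamma$, then $Y_\ep(u,1)$ is the operator $Y(u,1)$ of $V_{\Lambda+x+\ep}$ plus terms that change the charge by $\gamma$ plus a nonempty sum of $\beta_i$, $i\in J$.
\item[(2)] Suppose that no root of $\Phi_J$ vanishes on $\ep$. Then a unitriangular map identifies $\V_x(\ep)$ with $V_{\Lambda+x+\ep}$, equipped with the fields $Y(\kappa^{-1}u,z)$.
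\end{itemize}
\end{prop}
\pf Put $\mathbf f=\sum_{i\in J}e^{\beta_i}$, so that $f=\mathbf f_{(0)}$. Let $\xi=\ep(0)+\tau f$, with $\tau$ a parameter. Define
\[
A(z)=\int_0^{\log z}e^{-r\xi}\mathbf f\,dr,\qquad D(z)=\res_yY(A(z+y),y).
\]
The commutator formula gives $[D(z),Y(u,y)]=Y(D(z+y)u,y)$, and $D(z)\one=0$. Let $\Theta(z)$ solve $\partial_\tau\Theta=\Theta D$ with $\Theta=1$ at $\tau=0$. Then $\Theta(z)\one=\one$ and
\[
\Theta(z)Y(u,y)=Y(\Theta(z+y)u,y)\Theta(z).
\]
As in \cite{L}, it follows that the fields $Y(\Theta(z)u,z)$ on $V_{\Lambda+x+\ep}$ have the identity and duality properties.

We next compute their monodromy. We have $A(z)_{(0)}=z^{-\xi}\partial_\tau z^\xi$. Let $b_n$ be the coefficient of $y^n$ in $A(1+y)$; it is polynomial in $\xi$. Then
\[
\Theta(z)=z^{-\ep(0)}\Theta_0(z)z^\xi,\qquad \partial_\tau\Theta_0=\Theta_0\sum_{n\ge1}z^{-n}(b_n)_{(n)} .
\]
Each $(b_n)_{(n)}$ lowers the weight by $n$ and adds a nonempty sum of $\beta_i$, $i\in J$, to the charge. So $\Theta_0(z)u$ is a polynomial in $z^{-1}$, $\tau$ and $\ep$. Setting $\tau=1$ gives the stated monodromy and (1).

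In case (2), the fields $Y_\ep(\kappa u,z)$ define a $t_{x+\ep}$-twisted $V_\Lambda$-module. It has a filtration by charge whose associated graded module is $V_{\Lambda+x+\ep}$. Untwisting by Li's operator and using the classification of weak $V_\Lambda$-modules \cite{DLM}, we see that it is isomorphic to $V_{\Lambda+x+\ep}$. The Heisenberg zero modes act triangularly, so a multiple of the isomorphism is unitriangular. \epf

The construction depends only on the coset $x+\Lambda$. The module $\V_x=\V_x(0)$ is an ordinary $g$-twisted module, graded by degree. The fields $Y_\ep(z^{-\ep(0)-f}u,z)$ are homogeneous for the weights at $\ep=0$. We always use these weights to define modes in the family, and (M2) remains valid for them.

Call $x$ \emph{deep} if $\re(\bar x,\alpha)<0$ for all $\alpha\in\Phi_+\setminus\Phi_J$. If $x$ and $\sigma\circ x$ are both deep, then $\sigma\in W_J$. Call $x$ \emph{reduced} if it is deep, $t_x=t$, and
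\[
|(\bar x,\rp\alpha)|\le p\qquad\text{for all }\alpha\in\Phi_J .
\]
The numbers $(\bar x,\rp\alpha)$ here are integers. Every coset $x+\Lambda$ with $t_x=t$ contains reduced points. If $x$ is reduced, then
\[
\Sigma_x=(x+\Lambda)\cap(W_J\circ x)
\]
is the set of points of $x+\Lambda_J$ at which $\re\Delta$ is smallest. So $T_x=\bigoplus_{x_1\in\Sigma_x}\C e^{x_1}$ is the top level of one degree component of $\V_x$.

\begin{thm}\label{dense}
Let $x$ and $x'$ be reduced points of the same coset of $\Lambda$. Every linear map $T_x\to T_{x'}$ in $\V_x$ is given by a mode of a vector of $V$.
\end{thm}
\pf Let $R$ be the ring of germs of holomorphic functions of $\ep$ at $0$. Put $d=|\Sigma_x|$ and $d'=|\Sigma_{x'}|$. Let $\mathcal M\subset\Hom(T_x,T_{x'})\otimes R$ be the $R$-span of the modes in the family $\V_x(\ep)$. We prove that $\mathcal M$ is everything. By Proposition \ref{family}(2), for general $\ep$ there are bases of eigenvectors for $U$ in which the mode of $u$ has entries
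\begin{equation}\label{entries}
Z_{x_2-x_1}(\kappa^{-1}u)(x_1+\ep),\qquad x_1\in\Sigma_x,\quad x_2\in\Sigma_{x'} .
\end{equation}

\emph{Step 1: $\mathcal M$ is generated by $dd'$ elements.} By Kostant's theorem on the regular slice \cite{K}, there is a polynomial map $n:\h\to G_J$ with $n(0)=1$ such that $\Ad(n(\ep))^{-1}(\ep+f)$ is a $W_J$-invariant function of $\ep$. Let $[u]$ be the mode of $n(\ep)u$. The $[u]$ span $\mathcal M$. Their entries are given by (\ref{entries}) with $\kappa$ replaced by $k=n^{-1}\kappa$.

For $\sigma\in W_J$ we have $k(\sigma\ep)n_\sigma\in k(\ep)T$. Hence Lemma \ref{sym} gives the following symmetry. The $x_1$-column of $[u]$ at $\ep$ agrees with the $(\sigma\circ x_1)$-column of $[u]$ at $\sigma\ep$, taken for the pair $(\sigma\circ x,\sigma\circ x')$. The agreement is up to reordering the entries and multiplying them by nonzero functions independent of $u$.

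Suppose first that $(\bar x,\alpha_i)\ge0$ for $i\in J$. Then $x$ is the highest point of $\Sigma_x$, so $e^x$ is itself the eigenvector indexed by $x$. By (\ref{prod}), $Z_{x_2-x}(u_{x_2-x})(x)\ne0$ for all $x_2\in\Sigma_{x'}$. Call these $d'$ extremal vectors $v_1,\dots,v_{d'}$. By triangularity, the $[v_j]e^x$ form an $R$-basis of $T_{x'}\otimes R$. So for each $u$ there are unique $r_j\in R$ with
\[
[u]e^x=\sum_jr_j[v_j]e^x .
\]

Let $W'$ and $W''$ be the stabilizers in $W_J$ of $x+\Lambda$ and of $x$. Both are reflection groups, and $W'/W''\cong\Sigma_x$. The symmetry shows that $r_j\in R^{W''}$ and that
\[
[u]=\sum_j[v_j]\,\delta(r_j),
\]
where $\delta(r)$ acts on the eigenvector indexed by $\sigma\circ x$ as $r(\sigma^{-1}\ep)$.

By (V3), each $r\in R^{W''}$ is a convergent series in finitely many functions $Z_0(a)(x+\ep)-Z_0(a)(x)$. So $\delta(r)$ lies in the $R$-algebra generated by the zero modes of $U$, and $\mathcal M\delta(r)\subset\mathcal M$. Also $\delta(r)$ is the scalar $r$ when $r\in R^{W'}$, and $R^{W''}$ is generated over $R^{W'}$ by $d$ elements $r^{(l)}$. Therefore the $dd'$ operators $[v_j]\delta(r^{(l)})$ generate $\mathcal M$.

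A general $x$ is $W_J$-conjugate to one of this kind. The symmetry carries the relations between columns over to $x$, and the same argument applies.

\emph{Step 2: at a general point $\ep$ of any hypersurface germ through $0$, the modes span $\Hom(T_x,T_{x'})$.} By (M2) and Burnside's theorem, it suffices to show that the modes between $T_x$ and $T_{x'}$, and from each to itself, act irreducibly on $T_x+T_{x'}$. For $x_1,x_2\in\Sigma_x\cup\Sigma_{x'}$ and $\gamma=x_2-x_1$, consider
\begin{equation}\label{link}
Z_\gamma(u_\gamma)(x_1+\ep).
\end{equation}
The factors in (\ref{prod}) with $\alpha\notin\Phi_J$ have negative real part, because $x_2$ is deep. A factor with $\alpha\in\Phi_J$ can vanish only if $(\alpha,\ep)=0$ and $p\nmid(\bar x,\rp\alpha)$.

Suppose none of the numbers (\ref{link}) vanishes. Order the charges totally, compatibly with addition and with the positive roots. By Proposition \ref{family}(1), the leading terms of a nonzero invariant subspace include every $e^{x_2}$. So the subspace is everything.

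Otherwise the hypersurface is $(\alpha,\ep)=0$, with $p\nmid(\bar x,\rp\alpha)$. At a general point of it, the weights $x_1+\ep$, $x_1\in\Sigma_x$, are pairwise non-conjugate under $\circ$. The same holds for $\Sigma_{x'}$. So the eigenvector bases extend to this point, and every invariant subspace is spanned by basis vectors. It remains to make each entry (\ref{entries}) nonzero.

If (\ref{link}) is nonzero, take $u=\kappa_1u_\gamma$ and use (\ref{wall}). If not, it has a simple zero along the hyperplane, and $(\gamma,\rp\alpha)=mp$ with $m\ge1$. Then $u_\gamma$ is a multiple of $f_\alpha^mu_{\gamma-m\rp\alpha}$. For $u=\kappa_1u_{\gamma-m\rp\alpha}$, the entry is a unit times (\ref{link}) divided by $(\alpha,\ep)^m$. It therefore does not vanish on the hyperplane.

By the two steps, the determinant of the $dd'$ generators vanishes on no hypersurface germ. Hence it is a unit of $R$. \epf

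For reduced $x$, take the $V$-submodule of $\V_x$ generated by $T_x$. Let $X(x)$ be its quotient by the largest degree-graded submodule meeting $T_x$ trivially. By Theorem \ref{dense}, $X(x)$ has no proper nonzero graded submodule and contains $T_{x'}$ for every reduced $x'\in x+\Lambda$. So it depends only on $x+\Lambda$.

The module $X(x)$ is irreducible. Indeed, each of its weight spaces is a finite dimensional graded-simple module for an algebra graded by $Q/Q_J$, and such a module is simple. To see this, note that the radical of the algebra is $S$-stable, that the connected group $S$ fixes each isotypic component, and that it has an eigenvector in each multiplicity space.

\section{Twisted modules for $W(p)_Q$}

Let $g$ be as in (\ref{levi}), and let $X$ be an irreducible $g$-twisted $V$-module. We shall show that $X$ is one of the modules $X(x)$.

\begin{lemma}\label{grade}
There is a grading $X=\bigoplus_{\nu\in Q/Q_J}X^\nu$ compatible with that of $V$. It is unique up to a shift.
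\end{lemma}
\pf Choose $X_\Delta\neq0$ with $\re\Delta$ minimal. Only vectors of the fixed subalgebra $V^t$ have nonzero weight-preserving modes. By (M2) and (M3), $X_\Delta$ is a simple module for the graded algebra $A_g(V^t)$.

Let $u$ have degree $\nu\ne0$. Its $n$-th power in $A_g(V^t)$ has degree $n\nu$ and is represented by vectors of weight at most $n\wt u$. The lowest weight of $V^{n\nu}$ grows quadratically in $n$. So $u$ is nilpotent, and its trace on $X_\Delta$ is zero.

The annihilator of $X_\Delta$ is the radical of the trace form, so it is graded. Thus $S$ acts on $\operatorname{End}X_\Delta$, and this action comes from a grading of $X_\Delta$. Apply the homogeneous modes to a homogeneous vector of $X_\Delta$ to define the $X^\nu$. Their sum is direct, because every nonzero vector is sent to a nonzero vector of $X_\Delta$ by some homogeneous mode. Uniqueness follows from Schur's lemma. \epf

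Fix $\la_0\in Q\cap P_+$ such that $(\la_0,\alpha_i)=0$ exactly for $i\in J$. The \emph{top} of $X^\nu$ is a nonzero weight space of $X^\nu$ whose weight has minimal real part.

\begin{lemma}\label{ray}
There are a degree $\nu$, a deep point $x$ and an infinite set $\mathcal I\subset\N$ containing $0$ with the following properties.
\begin{itemize}
\item[(1)] For $n\in\mathcal I$, the top of $X^{\nu+n\la_0}$ contains a singular vector of weight $x-n\rp\la_0$.
\item[(2)] If $(\eta,\la_0)>0$, then $X^{\nu+\eta}_{\Delta(x)}=0$.
\end{itemize}
\end{lemma}
\pf For a homogeneous singular vector $w\in X^\nu$, choose its weight $x$ so that $y=\re\bar x$ is antidominant. Define
\[
d(w)=-(y,\la_0)-\rp(\nu,\la_0).
\]
All the weights lie in one set $W\circ(x+\Lambda)$. So $d$ takes values in a discrete set, and $\re\Delta(x)$ equals $\frac12|y|^2$ plus a constant independent of $w$.

We claim that $d$ is bounded below. Write $x=x_*-\rp\la$, with $\la\in Q\cap P_+$ and with $\re\bar x_*$ antidominant and uniformly bounded. By Lemma \ref{lower}(2), $\Omega w\ne0$. So $X_{\Delta(x_*)}$ contains a nonzero vector of degree $\nu-\mu$ for some weight $\mu$ of $E_\la$. Only finitely many degrees occur in weights with bounded real part. Hence $(\nu-\la,\la_0)\le(\nu-\mu,\la_0)$ is bounded above, which proves the claim.

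Choose $w_0$ with $d(w_0)$ minimal. Let $\nu_0$, $x_0$ and $y_0$ be its data, and put $\la=n\la_0$. By (M1) and (\ref{two}), $Y(e^{-\rp\la},z)w_0\ne0$. So the coefficients of $Y(m,z)w_0$, $m\in M_\la$, span a nonzero $U$-submodule of $X^{\nu_0+\la}$. A covector on its top gives a nonzero functional on $B_\la/sB_\la$. By Lemma \ref{free}, this top has weight $\Delta(x_0-\rp\mu)$ for some weight $\mu$ of $E_\la$.

Take a singular vector $w_n$ in the top of $X^{\nu_0+n\la_0}$, with data $x_n$ and $y_n$. Lemma \ref{lower}(1) gives $|y_n|\le|y_0-n\rp\la_0|$. Put $b_n=y_n+n\rp\la_0$. This inequality and $d(w_n)\ge d(w_0)$ give
\[
0\le2n\rp(y_0-b_n,\la_0)\le|y_0|^2-|b_n|^2 .
\]
So $x_n+n\rp\la_0$ takes finitely many values. Pass to an infinite set of $n$ on which it is constant. On this set $(y_0-b_n,\la_0)=0$, so $d(w_n)$ is minimal.

Take a large $m$ in the set, and put $x=x_m$ and $\nu=\nu_0+m\la_0$. Then $x$ is deep and (1) holds. Suppose that (2) fails for $\eta$. A singular vector in the top of $X^{\nu+\eta}$ then has $|y|\le|y_m|$. By the minimality of $d(w_m)$ it also has $-(y,\la_0)\ge-(y_m,\la_0)+\rp$. But $|y_m||\la_0|+(y_m,\la_0)\to0$ as $m\to\infty$. For large $m$ this contradicts the Cauchy--Schwarz inequality. \epf

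The proof allows us to replace $(\nu,x)$ by $(\nu+n\la_0,\,x-n\rp\la_0)$ for any $n\in\mathcal I$. We may also replace $x$ by any $W_J$-conjugate. Fix such a pair, and put
\[
\Gamma=\{\gamma\in\Lambda\mid x+\gamma\in W_J\circ x\}.
\]

\begin{lemma}\label{functional}
There is a matrix coefficient $\psi:V\to\C$ of $X^\nu_{\Delta(x)}$, with $\psi(\one)=1$, having the following property. Let $x(s)$ be a generic curve through $x$, and let $\varphi_k\in\C[G]$, $u_k\in V$ and $r_k\in\OO$. If
\begin{equation}\label{identity}
\sum_kr_k\,\varphi_k(lt_{x(s)}l^{-1})\,Z_\gamma(l^{-1}u_k)(x(s))=0\qquad\text{for all }l\in G_J,\ \gamma\in\Gamma,
\end{equation}
then $\sum_kr_k(0)\varphi_k(g)\psi(u_k)=0$.
\end{lemma}
\pf Let $n\in\mathcal I$ and $\la=n\la_0$. Let $w_n$ be a singular vector as in Lemma \ref{ray}(1). Choose a cosingular covector $w_n'$ of the same weight and degree with $\langle w_n',w_n\rangle=1$. For $\Xi=\sum v'\otimes v\in E_\la\otimes E_\la^*$, put
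\[
\Pi(\Xi,u)=\sum Y(v',1)\pr_{\Delta(x)}Y(u,1)\pr_{\Delta(x)}Y(v,1).
\]
Let $\Xi_0=u_{-\rp\la}\otimes u_{\rp\la}$. Let $\chi_\Xi(q)$ be the coefficient of $\Xi_0$ in $q^{-1}\Xi$. By Lemma \ref{ray}(2), only this component of $\Xi$ contributes in $X$:
\begin{equation}\label{Xside}
\langle w_n',\Pi(\Xi,u)w_n\rangle=\chi_\Xi(1)\psi_n(u),\qquad \psi_n(u)=\langle w_n',\Pi(\Xi_0,u)w_n\rangle .
\end{equation}
Here $\psi_n$ is a matrix coefficient of $X^\nu_{\Delta(x)}$. Taking for $\Xi$ the invariant tensor and using Lemma \ref{lower}(2), we get $\psi_n(\one)\neq0$.

We show that a given identity (\ref{identity}) yields the conclusion for $\psi_n$ when $n$ is large. The tensors $\sum\varphi_k\otimes u_k\otimes r_k$ satisfying (\ref{identity}) form a rational $G_J$-module. Since $G/G_J$ is affine, each of them is the value at $1$ of a regular $G_J$-equivariant map from $G$ to this module. Translating its value at $q$ by $q$, and renaming, we obtain an identity
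\begin{equation}\label{Gidentity}
\sum_kr_k\,\chi_k(q)\,\varphi_k(qt_{x(s)}q^{-1})\,Z_\gamma(q^{-1}u_k)(x(s))=0\qquad\text{for all }q\in G,\ \gamma\in\Gamma .
\end{equation}
Here $\chi_k\in\C[G/G_J]$, and $\sum_k\chi_k(1)\varphi_k\otimes u_k\otimes r_k$ is the given tensor.

The variety $G/G_J$ is the closed orbit of $b_0\otimes a_0\in E_{\la_0}^*\otimes E_{\la_0}$, where $a_0$ is a highest weight vector, $b_0$ is a lowest weight vector and $\langle a_0,b_0\rangle=1$. So each $\chi_k$ is a polynomial in $b\otimes a$. For large $n$, multiply its terms by positive powers of $\langle a,b\rangle$ to make it homogeneous of degree $n$. This gives $\Xi_k\in E_\la\otimes E_\la^*$ with $\chi_{\Xi_k}=\chi_k$. Because of the factor $\langle a,b\rangle$, no translate $q^{-1}\Xi_k$ has a component of weight $(\sigma\la,-\la)$ with $\sigma\notin W_J$.

Now apply Proposition \ref{limit} to $w_n$, $w_n'$, the words $\Pi(\Xi_k,u_k)$ and the functions $\varphi_k$, along the curve $x(s)-\rp\la$. Each $\gamma$ that occurs satisfies $x-\rp\la+\gamma=\sigma\circ(x-\rp\la)$ for some $\sigma\in W$. By Lemma \ref{lower}(1), the two intermediate states in the lattice module must be $e^{x(s)}$ and $e^{\sigma\circ x+\ep(s)}$. So only the component of $q^{-1}\Xi_k$ of weight $(\sigma\la,-\la)$ contributes.

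If $\sigma\notin W_J$, this component is zero. If $\sigma\in W_J$, then $\gamma\in\Gamma$ and
\[
\Pi(\Xi_k,u_k)_\gamma(q)=C_\la(x(s))\,\chi_k(q)\,Z_\gamma(q^{-1}u_k)(x(s)).
\]
Hence (\ref{Gidentity}) and (\ref{Xside}) give $\sum_kr_k(0)\varphi_k(g)\chi_k(1)\psi_n(u_k)=0$, as required.

Finally, the spans of $\{\psi_n\mid n\ge N\}$ form a decreasing chain of finite dimensional spaces, so they stabilize. Any $\psi_n$ in the stable space satisfies all the conclusions at once. We normalize it so that $\psi(\one)=1$. \epf

\begin{lemma}\label{fibre}
We have $t_x=t$. Let $x+\ep(s)$ be a generic curve, and suppose that $\tilde u\in V\otimes\OO$ satisfies
\[
Z_\gamma(\kappa(\ep(s))^{-1}\tilde u)(x(s))=0\qquad\text{for all }\gamma\in\Gamma .
\]
Then $\psi(\tilde u|_{s=0})=0$.
\end{lemma}
\pf Take $u_k=\one$ in Lemma \ref{functional}. It shows that every class function on $G_J$ has the same value at $g$ and at $t_x$. Since $t$ is central in $G_J$, we get $t_x=t$.

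Now $t^{-1}lt_{x(s)}l^{-1}=\exp(-2\pi i\Ad(l)\ep(s))$. In the adjoint representation its eigenvalues are congruent to $1$ modulo $s$. So its logarithm is a polynomial in it, with coefficients in $\OO$ independent of $l$. At $s=0$ this polynomial computes the logarithm of $t^{-1}g$. Consider the map
\[
\C[\g_J]\otimes V\otimes\OO\to\bigoplus_{\gamma\in\Gamma}\C[G_J]\otimes\OO,\qquad F\otimes u\mapsto\big(l\mapsto F(\Ad(l)\ep(s))\,Z_\gamma(l^{-1}u)(x(s))\big)_\gamma .
\]
By Lemma \ref{functional}, the functional $F\otimes u\otimes r\mapsto F(f)\psi(u)r(0)$ factors through its image $\mathcal B$.

Let $\mathcal X\subset\g_J\times\operatorname{Spec}\OO$ be the subscheme on which the invariant polynomials take the same values as on $\ep(s)$. Then $\mathcal B$ is a $G_J$-equivariant sheaf on $\mathcal X$, flat over $\OO$. The section $\xi=\ep(s)+f$ of $\mathcal X$ is regular in both fibres. So its orbit map $G_J\times\operatorname{Spec}\OO\to\mathcal X$ is smooth \cite{K}. The pullback of $\mathcal B$ along this map is flat over $\OO$, and by equivariance it is $\C[G_J]\otimes\xi^*\mathcal B$. Hence $\xi^*\mathcal B$ has no $s$-torsion.

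Over $K$, the scheme $\mathcal X$ is $G_J/T$ and $\xi$ is the point $\kappa T$. There $\mathcal B$ is an equivariant subsheaf, and thus a subbundle, of a sum of line bundles indexed by $\Gamma$. So evaluation at $l=\kappa$ is injective on $\xi^*\mathcal B$. By hypothesis, $1\otimes\tilde u$ is then zero in $\xi^*\mathcal B$. Our functional factors through $\xi^*\mathcal B$, so it kills $1\otimes\tilde u$. \epf

\begin{lemma}\label{reduced}
The point $x$ is reduced.
\end{lemma}
\pf Suppose that $k=|(\bar x,\rp\alpha)|>p$ for some positive $\alpha\in\Phi_J$. Put $n=\lfloor k/p\rfloor$ and $\ell=(\alpha,\ep)$.

Consider the space of vectors $f_\alpha^nv$, with $v\in V$ of weight $n\alpha$. It is the sum of the zero weight spaces of the $\mathfrak{sl}_2$-strings for $\alpha$ of length at least $2n+1$. So it is unchanged when $\alpha$ is replaced by $-\alpha$, and $n_\sigma$ carries it to the corresponding space for $\sigma\alpha$. By Lemma \ref{pole} and Lemma \ref{sym} with $\gamma=0$, there is such a $v$ for which $Z_0(f_\alpha^nv)(x+\ep)$ is not divisible by $\ell$. By (\ref{wall}), for $u=\kappa_1v$ the function $Z_0(\kappa^{-1}u)(x+\ep)$ has a pole of order $n$ along $\ell=0$.

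We next remove the other components. Left multiplication by $a\in U$ in Zhu's bimodule multiplies $Z_\gamma(\kappa^{-1}u)(x+\ep)$ by $Z_0(a)(x+\gamma+\ep)$. For each nonzero $\gamma\in\Gamma$, choose $a\in U$ and apply $a-Z_0(a)(x+\gamma+\ep)$. This kills the $\gamma$-component, and it multiplies the $0$-component by
\[
Z_0(a)(x+\ep)-Z_0(a)(x+\gamma+\ep).
\]
By (V3) we can choose $a$ so that $\ell$ does not divide this, unless $x+\gamma=s_\alpha\circ x$. In that case $p\mid k$, so $n\ge2$. We then take for $a$ the conformal vector, and the factor is a nonzero constant times $\ell$.

After clearing denominators we have $u'\in V\otimes\C[\h]$ with
\[
Z_\gamma(\kappa^{-1}u')(x+\ep)=\delta_{\gamma,0}\,\phi(\ep)/\ell^{e}\qquad(\gamma\in\Gamma),
\]
where $e\ge1$ and $\phi$ is a polynomial not divisible by $\ell$. Choose a generic curve tangent to high order to a general line in the hyperplane $\ell=0$. Then $\ell^e/\phi\in s\OO$ along the curve. The vector $\tilde u=\one-(\ell^e/\phi)u'$ satisfies the hypothesis of Lemma \ref{fibre}. So $\psi(\one)=0$, a contradiction. \epf

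We can now prove the main result.

\begin{thm}\label{main}
Let $\g$ be simply-laced, let $p\ge\max(2,h-1)$, and let $g=t\exp(-2\pi if)$ be in the standard Levi form (\ref{levi}).
\begin{itemize}
\item[(1)] Every irreducible ordinary $g$-twisted $W(p)_Q$-module is isomorphic to $X(x)$ for some reduced $x$.
\item[(2)] For reduced $x$ and $x'$, we have $X(x)\cong X(x')$ if and only if $x'\in W_J\circ(x+\Lambda)$.
\item[(3)] The isomorphism classes are in bijection with the orbits of $W_J$ on $P/pQ$.
\end{itemize}
\end{thm}
\pf (1) Let $X$, $x$ and $\psi$ be as above. The point $x$ is reduced by Lemma \ref{reduced}. Suppose that $X\not\cong X(x)$. By (M2), some $u\in V$ has a mode that is the identity on $X_{\Delta(x)}$ and zero on $X(x)_{\Delta(x)}$. We may replace $u$ by its component of degree $0$. Then $\psi(u)=1$, and the mode of $u$ on $T_x\subset\V_x$ is zero.

Choose a generic curve. By Theorem \ref{dense} and Nakayama's lemma, the modes of $V^0\otimes\OO$ give all endomorphisms of $T_x\otimes\OO$ in $\V_x(\ep(s))$. So $u$ lifts to a vector $\tilde u\in V^0\otimes\OO$ whose mode there is zero. By (\ref{entries}), $\tilde u$ satisfies the hypothesis of Lemma \ref{fibre}. Hence $\psi(u)=0$, a contradiction.

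We were free to replace $x$ by a $W_J$-conjugate. So we have in fact proved that
\begin{equation}\label{allconj}
X\cong X(\sigma\circ x)\qquad\text{for every }\sigma\in W_J .
\end{equation}

(2) For any $\nu$ and all large $n$, the top of $X(x)^{\nu+n\la_0}$ is $T_{x_1}$ for some reduced $x_1\in x+\Lambda$. Its singular vectors have weight $x_1$. The grading is unique up to a shift, and deep points that are $W$-conjugate are $W_J$-conjugate. So $X(x)$ determines $W_J\circ(x+\Lambda)$.

Conversely, apply Lemma \ref{ray} to $X=X(x)$, with its degree far along the ray. By what we just said, the point it produces lies in $W_J\circ(x+\Lambda)$. Then (\ref{allconj}) shows that $X(x)\cong X(x')$ for every reduced $x'$ in this set.

(3) Choose $x_0$ in the Lie algebra of $S$ with $t_{x_0}=t$. It is fixed by $W_J$. We have $t_x=t$ exactly when $\rp(\bar x-x_0)\in P$. The map $x\mapsto\rp(\bar x-x_0)$ identifies the cosets $x+\Lambda$ with $P/pQ$, and it carries the action $\circ$ of $W_J$ to the linear action. \epf

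\begin{cor}
Let $Q$ be of type $A_{n-1}$ and $p\ge\max(2,n-1)$. Let $g\in PGL_n(\C)$ be any element, with Jordan blocks of sizes $n_1,\dots,n_k$. The number of irreducible ordinary $g$-twisted $W(p)_Q$-modules is
\[
\frac np\prod_{j=1}^k\binom{p+n_j-1}{n_j}.
\]
\end{cor}
\pf The element $g$ is conjugate to one of the form (\ref{levi}), with $W_J=S_{n_1}\times\dots\times S_{n_k}$. Let $N_m$ be the number of $W_J$-orbits on the vectors of $(\Z/p)^n$ with coordinate sum $m$ modulo $p$. These vectors correspond to the vectors of $\Z^n$ with sum $m$, taken modulo $pQ$. Since $P=\Z^n/\Z(1,\dots,1)$, the required number is $N_0+\dots+N_{n-1}$.

The sequence $N_m$ has period $p$. Adding $(1,\dots,1)$ shows that it also has period $n$. So the sum equals $\frac np(N_0+\dots+N_{p-1})$. The last sum counts all $W_J$-orbits on $(\Z/p)^n$, and there are $\prod_j\binom{p+n_j-1}{n_j}$ of them. \epf

The full automorphism group of the triplet algebra is $PGL_2(\C)$ \cite{ALM}. So the corollary covers all its automorphisms, for every $p\ge2$. A semisimple automorphism has $2p$ irreducible ordinary twisted modules, and a non-semisimple one has $p+1$.

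Let $g$ be unipotent, and let $\mathfrak B_g$ be the variety of Borel subgroups containing it. If $g$ is in standard Levi form, the Springer representation $H^*(\mathfrak B_g)$ is induced from the trivial representation of $W_J$ \cite{AL}. Thus Theorem \ref{main} proves the following statement for these elements. We expect it to hold in general.

\begin{conj}
For every unipotent $g\in G$, the number of irreducible ordinary $g$-twisted $W(p)_Q$-modules is $\dim\Hom_W(H^*(\mathfrak B_g),\C[P/pQ])$.
\end{conj}

\end{document}
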